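\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Elementary effective {\L}ojasiewicz inequality]
{An elementary proof of the effective {\L}ojasiewicz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,g$ be continuous semi-algebraic functions on a closed and bounded
semi-algebraic set $A\subset\R^n$, where $\R$ is a real closed field, and
suppose that $g$ vanishes wherever $f$ does. Basu and Mohammad-Nezhad showed
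that if $A$ and the two graphs are described by polynomials of degree at most
$d$, however many, then $|g|^N\le c\cdot|f|$ on $A$ with $N=(8d)^{2(n+7)}$.
They also bounded $c$ when the coefficients are integers of bit-size $\tau$.
Their proof rests on the complexity analysis of quantifier elimination
algorithms. We give a short, self-contained proof of both statements, using one
penalty function and one determinant. It yields the smaller exponent
$N=(2d)^{n+1}$, which is within a factor $2^{n+1}$ of the best possible, and
the bound $c\le 2^{\tau d^{O(n)}}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inequalities that limit how fast a function can tend to zero originate in the
work of H\"ormander \cite{H58} and {\L}ojasiewicz \cite{L59} on the division of
distributions. Over a real closed field $\R$, the semi-algebraic version reads
as follows \cite[Corollary~2.6.7]{BCR98}. If $f$ and $g$ are continuous
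semi-algebraic functions on a closed and bounded semi-algebraic set
$A\subset\R^n$, and $f^{-1}(0)\subset g^{-1}(0)$, then
\begin{equation}\label{eq:loj}
|g(x)|^N\le c\cdot|f(x)|\qquad\text{for all }x\in A,
\end{equation}
for some $N>0$ and $c\in\R$. The infimum of the admissible rational $N$ is the
\emph{{\L}ojasiewicz exponent} $\mathcal{L}(f,g\mid A)$.

In applications, such as error bounds in optimization, one needs to know how
large $N$ and $c$ can be. Basu and Mohammad-Nezhad \cite[Theorem~1]{BMN} gave
bounds in which the number of polynomials describing $A$, $f$ and $g$ does not
appear. The purpose of this paper is to prove their theorem from first
principles. Over $\RR$ we use only compactness, the vanishing of the gradient
at an interior maximum, and linear algebra. The Tarski--Seidenberg transfer
principle then carries the result to every real closed field.

\section{Main result}

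We use the terminology of \cite{BMN}.

\begin{definition}
Let $\mathcal{P}$ be a finite set of polynomials in $n$ variables over $\R$. A
subset of $\R^n$ is \emph{$\mathcal{P}$-semi-algebraic} if it is defined by a
Boolean combination of conditions $P=0$, $P>0$, $P<0$ with $P\in\mathcal{P}$.
Equivalently, whether a point lies in the set depends only on the signs that
the members of $\mathcal{P}$ take there. For a finite set $\mathcal{Q}$ of
polynomials in $n+1$ variables, a function is
\emph{$\mathcal{Q}$-semi-algebraic} if its graph is.
\end{definition}

A subscript $\le d$ on a polynomial ring bounds the total degree. An integer
has bit-size at most $\tau$, where $\tau\ge1$, if its absolute value is less
than $2^\tau$. All constants implied by $O(\cdot)$ are absolute.

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $d\ge2$, and let $\mathcal{P}\subset\R[X_1,\dots,X_n]_{\le d}$
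and $\mathcal{Q}\subset\R[X_1,\dots,X_n,Y]_{\le d}$ be finite. Suppose that
$A\subset\R^n$ is closed, bounded and $\mathcal{P}$-semi-algebraic, that
$f,g:A\to\R$ are continuous and $\mathcal{Q}$-semi-algebraic, and that
$f^{-1}(0)\subset g^{-1}(0)$. Let $N\ge(2d)^{n+1}$ be an integer.
\begin{enumerate}[\upshape(i)]
\item Inequality \eqref{eq:loj} holds for some $c\in\R$. In particular,
\[
\mathcal{L}(f,g\mid A)\le(2d)^{n+1}.
\]
\item If $\R=\RR$ and the members of $\mathcal{P}\cup\mathcal{Q}$ have integer
coefficients of bit-size at most $\tau$, then one can take
$c\le2^{N\tau d^{O(n)}}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{BMN}]
Theorem~1 of \cite{BMN} asserts \eqref{eq:loj} with $N=(8d)^{2(n+7)}$ and, in
the integer case, with
\[
c\le\min\{2^{\tau d^{O(n^2)}},\,2^{\tau d^{O(n\log d)}}\}.
\]
We have $(2d)^{n+1}\le(8d)^{2(n+7)}=d^{O(n)}$. So Theorem~\ref{thm:main}
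applies to both exponents, and gives $c\le2^{\tau d^{O(n)}}$ for each. It
therefore contains both assertions of that theorem.
\end{remark}

\begin{remark}[Sharpness]
Two variants of a standard example (see \cite[Example~1]{K99}) show that
neither part of Theorem~\ref{thm:main} can be improved by much.
\end{remark}

\begin{example}\label{ex:sharp}
Let $A\subset\RR^n$ be defined by $0\le x_1\le1$ and $x_{i+1}=x_i^d$ for
$1\le i<n$. Put $f=x_n^d$ and $g=x_1^{1/d}$. Both graphs are described in
degree $d$. Since $f=g^{d^{n+1}}$ and $g(A)=[0,1]$, we get
$\mathcal{L}(f,g\mid A)=d^{n+1}$. For fixed $n$, the worst-case exponent thus
has order exactly $d^{n+1}$.

Now replace $0\le x_1\le 1$ by $x_1=2^{\tau-1}$, and put $f=1$ and $g=x_n^d$.
Then \eqref{eq:loj} forces $c\ge2^{N(\tau-1)d^n}$.
\end{example}

\subsection{Outline of the proof}

Let $\R=\RR$, and let $\mu(t)$ be the maximum of $|g|$ on the level set
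$\{f=t\}$. We find finitely many non-zero polynomials $H(T,Y)$, of degree at
most $(2d)^{n+1}$ in $Y$, one of which vanishes at each point $(t,\mu(t))$.
Inequality \eqref{eq:loj} is then read off from the lowest term of $H(0,Y)$.

To find $H$, we choose a maximizer at which as many of the defining polynomials
as possible vanish. The others can be discarded (Lemma~\ref{lem:local}), and
the vanishing ones are merged into their sum of squares. This is why the number
of polynomials plays no role. We move the sum of squares into the objective as
a penalty with a large weight $\lambda$, and add a small perturbation of degree
$2d+1$. The critical point equations then take the form
\[
z_i^{2d}=\text{terms of lower degree in }z,\qquad 1\le i\le n+1.
\]
A coordinate of a solution of such a system is an eigenvalue of a matrix of
size $(2d)^{n+1}$ (Lemma~\ref{lem:det}). The leading coefficient of its
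characteristic polynomial, with respect to $\lambda$, is the required $H$
(Proposition~\ref{prop:value}). The same determinant bounds the coefficients of
$H$, and hence $c$.

Section~\ref{sec:prior} reviews earlier proofs and the sources of these ideas.
Section~\ref{sec:proof} contains the whole proof, and
Section~\ref{sec:conclusion} states an open question.

\section{Prior and related work}\label{sec:prior}

\subsection{Earlier bounds and their proofs}

Solern\'o \cite{S91} obtained the exponent $D^{O(n)}$ and the constant
$2^{\tau D^{O(n^2)}}$, where $D$ bounds the sum of the degrees of all the
defining polynomials. The explicit estimates of Kurdyka, Spodzieja and
Szlachci\'nska \cite{KSS16} involve the number of defining inequalities.
Koll\'ar \cite{K99} obtained the exponent
$\binom{n-1}{\lfloor(n-1)/2\rfloor}d^n$, for any number of polynomials, in the
case where $f$ is a maximum of polynomials with an isolated zero and $g$ is the
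distance to that zero. His proof uses general position arguments and a Chern
class count of critical points.

The proof in \cite{BMN} makes the argument of \cite[Section~2.6]{BCR98}
quantitative. It extracts degree bounds from the Block Elimination and
Restricted Elimination algorithms of \cite{BPR}, controls the growth of an
auxiliary function through a cylindrical decomposition of the plane, and
deduces that $g^N/f$ extends continuously to $A$. The bound on $c$ comes from
separate applications of effective quantifier elimination with bit-size
estimates. We use none of these results, and we do not assume the qualitative
inequality \eqref{eq:loj}.

\subsection{Sources of the ingredients}

The idea of deducing such an inequality from an algebraic equation for an
extremal value function of one variable goes back to H\"ormander \cite{H58}.

The work closest to ours in technique is that of Jeronimo and Perrucci
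\cite{JP10} on the minimum of a positive polynomial over a simplex. They
perturb the polynomial by a sum of pure powers of one degree higher, form the
characteristic polynomial of a multiplication map, and pass to its extreme
coefficient in the perturbation parameter. We take this device from them. They
in turn build on \cite[Chapter~12]{BPR}, and Lemma~\ref{lem:det} is a standard
fact of that kind. Corollary~\ref{cor:size} is a coarse variant of a bound of
Jeronimo, Perrucci and Tsigaridas \cite{JPT13} for basic closed sets.

Restricting to the constraints that vanish at an optimum is a familiar step;
see \cite{K99} and \cite[Chapter~13]{BPR}. The quadratic penalty is usually
attributed to Courant \cite{C43}, and McShane \cite{M73} used it to derive
optimality conditions without regularity assumptions.

Our contribution is to combine these devices so that they apply, with a
parameter, to an arbitrary compact semi-algebraic set, and to show that this
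suffices for both parts of Theorem~\ref{thm:main}.

\section{Proof of the main result}\label{sec:proof}

We work over $\RR$ until the last step.

\begin{notation}
We write $Z=(Z_1,\dots,Z_m)$, where $m\ge1$. For a real polynomial $F$ in any
number of variables, $\|F\|$ is the sum of the absolute values of its
coefficients. Thus $\|F+G\|\le\|F\|+\|G\|$ and $\|FG\|\le\|F\|\,\|G\|$. For
$S\subset\RR\times\RR^m$ and $t\in\RR$, we put $S_t=\{z\mid(t,z)\in S\}$.
\end{notation}

\subsection{Two lemmas}

The first lemma replaces a Boolean combination of sign conditions by a single
equation.

\begin{lemma}\label{lem:local}
Let $S\subset\RR^m$ be a non-empty compact
$\{F_1,\dots,F_s\}$-semi-algebraic set, and let $\mu=\max_{z\in S}z_m$. There
are a subset $I\subset\{1,\dots,s\}$ and a compact set $U\subset\RR^m$ such
that the maximum of $z_m$ on
\[
\Big\{z\in U\;\Big|\;\sum_{j\in I}F_j(z)^2=0\Big\}
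\]
equals $\mu$ and is attained only in the interior of $U$.
\end{lemma}

\begin{proof}
Among the points of $S$ with $z_m=\mu$, choose $z^*$ so that
$I=\{j\mid F_j(z^*)=0\}$ is as large as possible. Let $V$ be the set of common
zeros of the $F_j$ with $j\in I$. Let $\Omega$ be the open set on which every
$F_j$ with $j\notin I$ has the same sign as at $z^*$. On $V\cap\Omega$ all the
$F_j$ have the same signs as at $z^*$, so $V\cap\Omega\subset S$.

The set $K=\{z\in V\cap\Omega\mid z_m=\mu\}$ contains $z^*$, and we claim that
it is compact. A point $z$ of its closure lies in $S\cap V$ and has $z_m=\mu$.
By the choice of $z^*$, no $F_j$ with $j\notin I$ vanishes at $z$. By
continuity $z\in\Omega$, and so $z\in K$. Thus $K$ is a closed subset of $S$.
Any compact neighborhood $U\subset\Omega$ of $K$ has the required property.
\end{proof}

The second lemma is the only elimination that we need.

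\begin{lemma}\label{lem:det}
Let $D$ be a subring of $\RR[T,\Lambda]$, let $e\ge1$ be an integer, and let
$B\ge1$. Suppose that $G_1,\dots,G_m\in D[Z]$ have total degree less than $e$
in $Z$, and that $\|G_i\|\le B$. Then there is $\chi\in D[Y]$, monic of degree
$e^m$ in $Y$ and with $\|\chi\|\le(1+B^{me})^{e^m}$, such that
$\chi(t,\lambda,z_m)=0$ for every real solution $(t,\lambda,z)$ of
\begin{equation}\label{eq:system}
z_i^e=G_i(t,\lambda,z),\qquad1\le i\le m.
\end{equation}
\end{lemma}

\begin{proof}
Call a monomial $Z^\alpha$ \emph{reduced} if $\alpha_i<e$ for all $i$. There
are $e^m$ reduced monomials. For each of them, start from $Z_mZ^\alpha$, which
has degree at most $me$, and repeat the following step: in every non-reduced
term, replace one factor $Z_i^e$ by $G_i$. A step lowers the largest $Z$-degree
of a non-reduced term, multiplies the norm by at most $B$, and preserves the
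value at every solution of \eqref{eq:system}. After at most $me$ steps we reach
a combination $\sum_\beta M_{\alpha\beta}Z^\beta$ of reduced monomials, with
$M_{\alpha\beta}\in D$ and $\sum_\beta\|M_{\alpha\beta}\|\le B^{me}$.

At a solution of \eqref{eq:system} we therefore have
\[
z_m\,z^\alpha=\sum_\beta M_{\alpha\beta}(t,\lambda)\,z^\beta
\qquad\text{for all reduced }Z^\alpha.
\]
The vector $(z^\alpha)_\alpha$ is non-zero, since it has the entry $z^0=1$.
Hence $z_m$ is an eigenvalue of $M(t,\lambda)$, and we take
$\chi=\det(Y\cdot\mathrm{Id}-M)$. Expanding the determinant gives
$\|\chi\|\le\prod_\alpha\big(1+\sum_\beta\|M_{\alpha\beta}\|\big)
\le(1+B^{me})^{e^m}$.
\end{proof}

\subsection{An equation for the maximum}

\begin{proposition}\label{prop:value}
Let $d\ge2$, let $\mathcal{F}\subset\RR[T,Z]_{\le d}$ be finite, and let
$S\subset\RR\times\RR^m$ be $\mathcal{F}$-semi-algebraic. There is a finite set
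$\mathcal{H}\subset\RR[T,Y]$ of non-zero polynomials, of degree at most
$(2d)^m$ in $Y$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item For each $t$ such that $S_t$ is non-empty and compact, some
$H\in\mathcal{H}$ satisfies $H\big(t,\max_{z\in S_t}z_m\big)=0$.
\item If $T$ does not occur in $\mathcal{F}$, then it does not occur in
$\mathcal{H}$.
\item If the members of $\mathcal{F}$ have integer coefficients of bit-size at
most $\tau$, then each $H\in\mathcal{H}$ has integer coefficients and
$\|H\|\le2^{\tau d^{O(m)}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_s$ be the distinct members of $\mathcal{F}$. For
$I\subset\{1,\dots,s\}$, put
\[
P_I=\sum_{j\in I}F_j^2,\qquad
G_i=\delta_{im}\Lambda-\Lambda^2\,\frac{\partial P_I}{\partial Z_i}
\quad(1\le i\le m),
\]
where $\delta_{im}$ is the Kronecker delta. Apply Lemma~\ref{lem:det} with
$e=2d$, with $B=1+2d\|P_I\|$, and with $D$ the ring generated by the
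coefficients of the $G_i$ as polynomials in $Z$. Write the resulting polynomial
as
\begin{equation}\label{eq:lead}
\chi_I=H_I(T,Y)\,\Lambda^{q}+(\text{terms of lower degree in }\Lambda),
\qquad H_I\ne0.
\end{equation}
Let $\mathcal{H}$ consist of the $H_I$. The degree bound, property (b) and the
integrality in (c) hold by construction.

To prove (a), let $\mu=\max_{z\in S_t}z_m$. Let $I$ and $U$ be given by
Lemma~\ref{lem:local} for the set $S_t$ and the polynomials $F_j(t,Z)$. For
$\lambda=1,2,\dots$, let $z(\lambda)$ be a point where the function
\[
\Phi_\lambda(z)=z_m-\lambda P_I(t,z)
-\frac1\lambda\sum_{i=1}^m\frac{z_i^{2d+1}}{2d+1}
\]
attains its maximum on $U$. The last sum is bounded on $U$. Comparing
$z(\lambda)$ with a point of $U$ at which $P_I(t,z)=0$ and $z_m=\mu$, we get
\[
z_m(\lambda)-\lambda P_I(t,z(\lambda))\ge\mu-C/\lambda,
\]
with $C$ independent of $\lambda$. Pass to a subsequence along which
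$z(\lambda)\to\bar z\in U$. Since $P_I\ge0$, the inequality gives
$\bar z_m\ge\mu$ and, after division by $\lambda$, also $P_I(t,\bar z)=0$. By
the choice of $U$, it follows that $\bar z_m=\mu$ and that $\bar z$ is interior
to $U$.

For large $\lambda$ in the subsequence, $z(\lambda)$ is then interior to $U$ as
well, so the gradient of $\Phi_\lambda$ vanishes there. This says exactly that
\[
z_i(\lambda)^{2d}=G_i(t,\lambda,z(\lambda)),\qquad1\le i\le m.
\]
Hence $\chi_I(t,\lambda,z_m(\lambda))=0$. Dividing by $\lambda^q$ and letting
$\lambda\to\infty$, we obtain $H_I(t,\mu)=0$ from \eqref{eq:lead}.

It remains to bound the norm in (c). There are at most $\nu=(d+1)^{m+1}$
monomials of degree at most $d$ in $T,Z$. So $\|F_j\|\le\nu2^\tau$ and, since
the $F_j$ are distinct, $s\le2^{(\tau+1)\nu}$. Therefore
$B\le1+2ds\nu^24^\tau\le2^{\tau d^{O(m)}}$, and
\[
\|H_I\|\le\|\chi_I\|\le(1+B^{2dm})^{(2d)^m}\le2^{\tau d^{O(m)}}.\qedhere
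\]
\end{proof}

The following special case is needed only for the bound on $c$.

\begin{corollary}\label{cor:size}
Let $d\ge2$, and let $S\subset\RR^m$ be a non-empty compact
$\mathcal{F}$-semi-algebraic set, where $\mathcal{F}\subset\ZZ[Z]_{\le d}$ has
coefficients of bit-size at most $\tau$. If $\mu=\max_{z\in S}z_m$ is non-zero,
then $|\mu|$ and $1/|\mu|$ are both at most $2^{\tau d^{O(m)}}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:value} applied to $\RR\times S$, the number $\mu$ is a
root of a non-zero $H\in\ZZ[Y]$ with $\|H\|\le2^{\tau d^{O(m)}}$. Let
$k=\deg H$. If $|\mu|\ge1$, isolating the leading term gives
$|\mu|^k\le\|H\|\,|\mu|^{k-1}$, so $|\mu|\le\|H\|$. If $|\mu|<1$, apply the
same argument to the root $1/\mu$ of $Y^kH(1/Y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of \textup{(i)} for $\R=\RR$]
We may assume that $A\ne\emptyset$. The set
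\[
S=\{(t,x,y)\mid x\in A,\ t=f(x),\ y=\pm g(x)\}\subset\RR\times\RR^{n+1}
\]
is described by the polynomials $P(X)$, $Q(X,T)$ and $Q(X,\pm Y)$, where
$P\in\mathcal{P}$ and $Q\in\mathcal{Q}$. For $t\in f(A)$ the fiber $S_t$ is
non-empty and compact, and the maximum of its last coordinate is
\[
\mu(t)=\max\{|g(x)|\;:\;x\in A,\ f(x)=t\}.
\]
Let $\mathcal{H}$ be given by Proposition~\ref{prop:value} with $m=n+1$. Divide
each $H\in\mathcal{H}$ by a power of $T$ so that $H(0,Y)$ is not the zero
polynomial. If necessary, rescale $H$ so that its non-zero coefficients have
absolute value at least $1$. Property (a) remains valid for $t\ne0$. Let $L$ be
the least positive integer such that $\|H\|\le L$ for all $H\in\mathcal{H}$.

We claim that
\begin{equation}\label{eq:claim}
\mu(t)^N\le L|t|\qquad
\text{whenever }t\in f(A),\quad 0<|t|\le1,\quad \mu(t)<1/L.
\end{equation}
Write $y=\mu(t)$; we may assume that $y>0$. Choose $H\in\mathcal{H}$ with
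$H(t,y)=0$, and let $aY^k$ be the lowest non-zero term of $H(0,Y)$. Then
$k\le(2d)^{n+1}\le N$. Every other monomial of $H$ is divisible by $T$ or by
$Y^{k+1}$, so
\[
y^k\le|a|\,y^k\le L\max\{|t|,\,y^{k+1}\}.
\]
Since $Ly^{k+1}<y^k$, we conclude that $y^N\le y^k\le L|t|$, as claimed.

By hypothesis, $f$ has no zero on the compact set
$A'=\{x\in A: |g(x)|\ge1/L\}$. Put
\[
\eta=\min\big(\{1\}\cup\{|f(x)|:x\in A'\}\big)>0,\qquad
b=\max_{x\in A}|g(x)|.
\]
Let $x\in A$ and $t=f(x)$. If $t=0$, then $g(x)=0$. If $0<|t|<\eta$, then
$f^{-1}(t)$ does not meet $A'$, so $\mu(t)<1/L$ and \eqref{eq:claim} gives
$|g(x)|^N\le L|t|$. If $|t|\ge\eta$, then $|g(x)|^N\le(b^N/\eta)|t|$. Thus
\eqref{eq:loj} holds with
\begin{equation}\label{eq:c}
c=\max\{L,\ b^N/\eta\}.
\end{equation}
This proves (i) over $\RR$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We bound the three quantities in \eqref{eq:c}. No rescaling of $\mathcal{H}$ is
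needed in the integer case, so $L\le2^{\tau d^{O(n)}}$ by
Proposition~\ref{prop:value}(c). The number $b$ is the maximum of the last
coordinate on the compact set $\{(x,\pm g(x))\mid x\in A\}$, so
$b\le2^{\tau d^{O(n)}}$ by Corollary~\ref{cor:size}. Finally, if $\eta<1$, then
$-\eta$ is the maximum of the last coordinate on the non-empty compact set
\[
\{(x,v,w)\mid x\in A,\ v=g(x),\ L|v|\ge1,\ w=\pm f(x),\ w\le0\}
\subset\RR^{n+2}.
\]
This set is described by the polynomials $P(X)$, $Q(X,V)$, $LV\pm1$,
$Q(X,\pm W)$ and $W$. They have degree at most $d$ and integer coefficients of
bit-size at most $\tau'=\tau d^{O(n)}$. Corollary~\ref{cor:size} gives
$1/\eta\le2^{\tau'd^{O(n)}}=2^{\tau d^{O(n)}}$. Hence
$c\le2^{N\tau d^{O(n)}}$.
\end{proof}

\begin{proof}[Proof of \textup{(i)} for arbitrary $\R$]
We use the Tarski--Seidenberg transfer principle \cite[Section~5.2]{BCR98}: a
first-order sentence in the language of ordered fields that is true in $\RR$ is
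true in every real closed field.

Fix $n$, $d$, $N$, the number of polynomials in $\mathcal{P}$ and in
$\mathcal{Q}$, and the three Boolean combinations that describe $A$ and the two
graphs. Treat the coefficients of the polynomials as variables, and consider
the following statement:
\begin{quote}
For all values of the coefficients, if the first formula defines a closed and
bounded set $A$, and the other two define graphs of continuous functions $f,g$
on $A$ with $f^{-1}(0)\subset g^{-1}(0)$, then there is $c$ such that
\eqref{eq:loj} holds.
\end{quote}
This is a first-order sentence, because $N$ is a fixed integer and closedness
and continuity have their usual $\varepsilon$--$\delta$ definitions. We have
proved it in $\RR$, so it holds in $\R$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both the exponent and the constant in the semi-algebraic {\L}ojasiewicz
inequality are controlled by characteristic polynomials of matrices of size
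$(2d)^{n+1}$, whatever the number of defining polynomials. By
Theorem~\ref{thm:main} and Example~\ref{ex:sharp}, the worst-case exponent lies
between $d^{n+1}$ and $(2d)^{n+1}$. The factor $2$ in the base comes only from
squaring the constraints, and we do not know whether it can be removed.
Koll\'ar \cite{K99} raised the analogous question for isolated zeros.

\begin{thebibliography}{99}

\bibitem{BMN}
{\sc S.~Basu and A.~Mohammad-Nezhad}, {\em Improved effective {\L}ojasiewicz
inequality and applications}, Forum Math. Sigma, 12 (2024), Paper No.~e115.
Theorem numbers refer to arXiv:2211.10034.

\bibitem{BPR}
{\sc S.~Basu, R.~Pollack, and M.-F. Roy}, {\em Algorithms in Real Algebraic
Geometry}, 2nd ed., Springer, Berlin, 2006.

\bibitem{BCR98}
{\sc J.~Bochnak, M.~Coste, and M.-F. Roy}, {\em Real Algebraic Geometry},
Springer, Berlin, 1998.

\bibitem{C43}
{\sc R.~Courant}, {\em Variational methods for the solution of problems of
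equilibrium and vibrations}, Bull. Amer. Math. Soc., 49 (1943), pp.~1--23.

\bibitem{H58}
{\sc L.~H\"ormander}, {\em On the division of distributions by polynomials},
Ark. Mat., 3 (1958), pp.~555--568.

\bibitem{JP10}
{\sc G.~Jeronimo and D.~Perrucci}, {\em On the minimum of a positive polynomial
over the standard simplex}, J. Symbolic Comput., 45 (2010), pp.~434--442.
arXiv:0906.4377.

\bibitem{JPT13}
{\sc G.~Jeronimo, D.~Perrucci, and E.~Tsigaridas}, {\em On the minimum of a
polynomial function on a basic closed semialgebraic set and applications},
SIAM J. Optim., 23 (2013), pp.~241--255. arXiv:1112.0544.

\bibitem{K99}
{\sc J.~Koll\'ar}, {\em An effective {\L}ojasiewicz inequality for real
polynomials}, Period. Math. Hungar., 38 (1999), pp.~213--221.

\bibitem{KSS16}
{\sc K.~Kurdyka, S.~Spodzieja, and A.~Szlachci\'nska}, {\em Metric properties
of semialgebraic mappings}, Discrete Comput. Geom., 55 (2016), pp.~786--800.
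Correction, ibid., 62 (2019), pp.~990--991.

\bibitem{L59}
{\sc S.~{\L}ojasiewicz}, {\em Sur le probl\`eme de la division}, Studia Math.,
18 (1959), pp.~87--136.

\bibitem{M73}
{\sc E.~J. McShane}, {\em The Lagrange multiplier rule}, Amer. Math. Monthly,
80 (1973), pp.~922--925.

\bibitem{S91}
{\sc P.~Solern\'o}, {\em Effective {\L}ojasiewicz inequalities in semialgebraic
geometry}, Appl. Algebra Engrg. Comm. Comput., 2 (1991), pp.~1--14.

\end{thebibliography}

\end{document}
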